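\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\di}{{\rm d}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\e}{{\rm e}}
\newcommand{\Psibar}{{\overline\Psi}}
\newcommand{\wT}{{\widehat T}}
\newcommand{\wS}{{\widehat{\cal S}}}
\newcommand{\wPhi}{{\widehat\Phi}}
\newcommand{\wO}{{\widehat O}}
\newcommand{\wB}{{\widehat B}}
\newcommand{\wE}{{\widehat E}}
\newcommand{\sigv}{\boldsymbol{\sigma}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title{Thermodynamical equivalence classes of quantum stress-energy and spin tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A necessary and sufficient condition is obtained for two couples of stress-energy and spin tensors of the free massive Dirac field to be thermodynamically equivalent. It covers every local, covariant pseudo-gauge transformation bilinear in the field, with any finite number of derivatives. One equilibrium state of a rotating cylinder, observed in an arbitrarily small region, is enough to decide the question, whatever its temperature, chemical potential and non-zero angular velocity; no expansion is involved. If parity and charge conjugation are respected, the mean values in this state determine the stress-energy tensor as an operator. They also determine the superpotential, up to two explicit families which no rotating state can detect. We then show that the same classification holds in the absence of a boundary, and that the two families become visible, at third order in thermal vorticity, when an acceleration along the rotation axis is added. Global equilibrium therefore distinguishes any two different couples in this class.
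\end{abstract}

\maketitle

\section{Introduction}

In flat spacetime the conservation laws do not fix the stress-energy and spin tensors of a quantum field. A pseudo-gauge transformation \cite{hehl,sw}, generated by a rank 3 operator called the superpotential, changes both tensors and preserves the total energy, momentum and angular momentum. Whether it also preserves the mean {\em densities} of these quantities depends on the state. Becattini and Tinti \cite{bt} found that it need not do so at equilibrium with rotation. They derived the conditions which the mean superpotential has to meet, and proved that these fail for the transformation from the canonical to the Belinfante couple of the Dirac field in a slowly rotating cylinder. They expected inequivalence to be the typical case.

Much has been calculated since. The mean values of the usual bilinears are known in the rotating cylinder \cite{aw} and at second order in thermal vorticity \cite{bgb}, and the equilibrium Wigner function is known to all orders \cite{pbb}. Recently three particular pseudo-gauges have been compared at order $\hbar^2$ and found to give different local thermodynamic quantities \cite{daher}. Armas and Jain \cite{aj} have analysed general improvements of the equilibrium currents, taking the superpotentials to be c-number functions of the hydrodynamic variables. Another line of work concerns the pseudo-gauge dependence of the local equilibrium {\em state} \cite{bfs,buzz,bh,tian}, a dependence which is absent at global equilibrium.

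Which quantum couples, then, are equivalent? This is an inverse problem: one has to find all the operators whose mean value vanishes. It cannot be settled by examples nor, as we will see, at any fixed order in vorticity, and to our knowledge it has not been solved.

In this paper we solve it for the free Dirac field of mass $m>0$ and for all local covariant superpotentials bilinear in the field. We will prove that, in {\em each} rotating equilibrium state of the cylinder, two couples respecting parity and charge conjugation are equivalent if and only if their superpotential has the form (\ref{dark}) below. We will also prove that no two different couples are equivalent in all global equilibrium states. The first result follows from a statement about tensors of any rank, which applies equally to other improvements of the currents.

Sect.~\ref{transform} defines the class of transformations, and Sect.~\ref{bilinears} gives the general form of a covariant bilinear. The rotating cylinder is treated in Sect.~\ref{cylinder} and the unbounded system with rotation and acceleration in Sect.~\ref{general}. Consequences and limitations are discussed in Sect.~\ref{concl}. Two appendices contain the estimates needed for the cylinder.

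\subsection*{Notation}

We set $\hbar=c=k_B=1$, $g={\rm diag}(1,-1,-1,-1)$ and $\epsilon^{0123}=1$, and use the Dirac representation of the $\gamma$ matrices. Operators other than the field $\Psi$ carry a hat. Bilinears are normal ordered with respect to the ground state, as in ref.~\cite{bt}, and $\mean{\wO}=\tr[\widehat\rho\,\wO]$. We write $\Box=\partial\cdot\partial$ and $D^\mu=\frac{i}{2}(\overrightarrow{\partial}{}^\mu-\overleftarrow{\partial}{}^\mu)$. Parity and charge conjugation are denoted by P and C, and $\wO^c$ is the charge conjugate of $\wO$.

\section{Local transformations of stress-energy and spin tensors}
\label{transform}

A superpotential $\wPhi^{\lambda,\mu\nu}=-\wPhi^{\lambda,\nu\mu}$ generates the transformation
\begin{equation}\label{pgt}
 \wT'^{\mu\nu}=\wT^{\mu\nu}+\frac12\partial_\alpha\left(\wPhi^{\alpha,\mu\nu}-\wPhi^{\mu,\alpha\nu}-\wPhi^{\nu,\alpha\mu}\right),
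 \qquad \wS'^{\lambda,\mu\nu}=\wS^{\lambda,\mu\nu}-\wPhi^{\lambda,\mu\nu}.
\end{equation}
Following ref.~\cite{bt}, we call the two couples {\em equivalent} in a given state and region if the mean stress-energy tensors coincide there and the mean angular momentum tensors differ at most by a term $g^{\lambda\mu}Y^\nu-g^{\lambda\nu}Y^\mu$. Such a term does not affect the angular momentum density in any frame. The second requirement gives $\mean{\wPhi^{\lambda,\mu\nu}}=g^{\lambda\nu}Y^\mu-g^{\lambda\mu}Y^\nu$. The first then reads $\partial^\nu Y^\mu=g^{\mu\nu}\partial\cdot Y$, whence $\partial^\nu Y^\mu=0$ \cite{bt}. All we will need is that
\begin{equation}\label{necsuf}
 \mean{\wPhi}=0\quad\Longrightarrow\quad\mbox{equivalence}\quad\Longrightarrow\quad\mean{\Box\wPhi}=0 .
\end{equation}
We impose no boundary condition on $\wPhi$. The results therefore hold in particular for those superpotentials which preserve the generators in a bounded region.

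By a {\em local bilinear} we mean a finite sum of terms $\partial_{\alpha_1}\cdots\partial_{\alpha_a}(\Psibar\,M\,D_{\beta_1}\cdots D_{\beta_b}\Psi)$, where $M$ is a constant $4\times4$ matrix. Two bilinears are identified if they agree on the solutions of the Dirac equation. A collection of bilinears is {\em covariant} if it transforms as a tensor under the proper orthochronous Lorentz group. We say that it respects P and C if it is a true tensor and is even under charge conjugation, as the canonical tensors are.

On plane waves $\Psi=u(p)\e^{-ip\cdot x}$ and $\Psibar=\bar u(p')\e^{ip'\cdot x}$, the derivatives become $D\to P=(p+p')/2$ and $\partial\to iq$, with $q=p'-p$. A local bilinear is thus described by a matrix polynomial $\Gamma(p',p)$. We call
\begin{equation}\label{kernel}
 K(p',p)=\bar u(p')\,\Gamma(p',p)\,u(p)
\end{equation}
its {\em kernel}; it is a $2\times2$ matrix in the spin indices. Note that $P\cdot q=0$, that $\Box\to Q^2\equiv-q^2$ and that $P^2=m^2+Q^2/4$. For $p\neq p'$ on the positive energy shell, $Q^2>0$.

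The kernel determines the operator. Indeed, the complex variety $X=\{p^2=p'^2=m^2\}$ is smooth, irreducible and six-dimensional, and a polynomial vanishing at its real positive energy points vanishes on all of it. If $K=0$, the polynomial
\begin{equation*}
 {\cal K}=(\slashed p'+m)\,\Gamma(p',p)\,(\slashed p+m)
\end{equation*}
therefore vanishes on $X$, and the bilinear vanishes for both signs of the frequencies.

\section{Covariant bilinears of the Dirac field}
\label{bilinears}

In this section we introduce the bilinears which will turn out to be invisible under rotation, and reduce all the others to a normal form.

\subsection{Bilinears of pseudoscalar type}

A bilinear is said to be of {\em pseudoscalar type} if it can be written with $\Gamma=\kappa(p',p)\gamma_5$, where $\kappa$ is a polynomial containing no Dirac matrix. A tensor is of pseudoscalar type if all its components are.

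This property holds if and only if $K$ is proportional to $K_5\equiv\bar u(p')\gamma_5u(p)$ for all $p\ne p'$. One direction is obvious. For the other, we have to show that the proportionality factor is a polynomial. Proportionality of ${\cal K}$ and ${\cal K}_5=(\slashed p'+m)\gamma_5(\slashed p+m)$ is expressed by polynomial equations, so it extends to $X$. Since $\tr(\gamma^\mu\gamma_5{\cal K}_5)=-4mq^\mu$, the factor is
\begin{equation*}
 \kappa=-\frac{\tr(\gamma^\mu\gamma_5{\cal K})}{4mq^\mu}
\end{equation*}
for any $\mu$ such that $q^\mu\neq0$. It is thus regular outside the set $q=0$, which has codimension 3. On a smooth affine variety, a function regular outside a closed subset of codimension at least 2 is the restriction of a polynomial \cite{hartshorne}, and the claim follows.

In particular, if $f(\Box)\wO$ is of pseudoscalar type for a polynomial $f\ne0$, so is $\wO$.

\subsection{Rank 2 and rank 3 tensors of pseudoscalar type}
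\label{lowrank}

Suppose that a covariant bilinear of pseudoscalar type respects P and C. Then $\kappa$ is a pseudo-tensor, even in $P$. By complete reducibility it can be represented by a covariant polynomial in $P$ and $q$. By the first fundamental theorem for the orthogonal group \cite{weyl}, each term is built from $g$, $P$, $q$ and exactly one Levi-Civita symbol, with a coefficient which on shell is a polynomial in $Q^2$. As only two vectors are available, the symbol has at least two free indices.

For rank 2 the only candidate is $\epsilon^{\mu\nu\rho\sigma}q_\rho P_\sigma\equiv\omega_*^{\mu\nu}$, which is odd in $P$. Hence {\em a rank 2 tensor of pseudoscalar type respecting P and C vanishes}.

For a superpotential the candidates even in $P$ are $\epsilon^{\lambda\mu\nu\rho}q_\rho$, $P^\lambda\omega_*^{\mu\nu}$ and $P^\mu\omega_*^{\nu\lambda}+P^\nu\omega_*^{\lambda\mu}$. The last one is eliminated by the Schouten identity, which for $P\cdot q=0$ gives
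\begin{equation*}
 P^\lambda\omega_*^{\mu\nu}+P^\mu\omega_*^{\nu\lambda}+P^\nu\omega_*^{\lambda\mu}=-P^2\epsilon^{\lambda\mu\nu\rho}q_\rho .
\end{equation*}
The superpotentials of pseudoscalar type respecting P and C are therefore
\begin{equation}\label{dark}
 \wPhi^{\lambda,\mu\nu}=h_1(\Box)\,\epsilon^{\lambda\mu\nu\rho}\,\partial_\rho\left(\Psibar i\gamma_5\Psi\right)
 +h_2(\Box)\,\epsilon^{\mu\nu\rho\sigma}\,\partial_\rho\left(\Psibar i\gamma_5D_\sigma D^\lambda\Psi\right),
\end{equation}
with arbitrary polynomials $h_1,h_2$. This operator vanishes only if $h_1=h_2=0$, as one sees by first contracting the index $\lambda$ of its kernel with a vector orthogonal to $P$ and $q$. The contraction of the kernel with $q$ vanishes on each of the three indices. By eq.~(\ref{pgt}), the superpotential (\ref{dark}) changes the spin tensor and leaves $\wT^{\mu\nu}$ unchanged.

\subsection{Tensors of arbitrary rank}
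\label{anyrank}

Now let $\wO$ be a covariant bilinear of any rank which is {\em not} of pseudoscalar type. We will use a multipole decomposition, of the kind familiar from the counting of form factors \cite{ji,cotogno}.

At fixed spacelike $q$, a tensor decomposes under the little group of $q$ into symmetric traceless tensors orthogonal to $q$. To obtain them, one splits each index into its parts along and orthogonal to $q$, separates the traces, and trades antisymmetric pairs for single indices by means of $\epsilon^{\mu\nu\rho\sigma}q_\sigma$. Multiplied by a power of $q^2$, these maps are polynomial in $q$, that is, they are covariant differential operators. Taken together they are injective, so their images cannot all have kernels proportional to $K_5$. Hence some linear combination $\wO_L$ of derivatives of $\wO$ is a symmetric, traceless, divergence-free tensor of rank $L\geq0$ which is not of pseudoscalar type.

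Four tensors with these index properties are $\wE_i={\sf P}_L\wB_i$, where
\begin{align}\label{basis}
 \wB_1&=\Psibar\,D^{\mu_1}\cdots D^{\mu_L}\Psi, &
 \wB_2&=\Psibar\,\gamma^{\mu_1}D^{\mu_2}\cdots D^{\mu_L}\Psi,\nonumber\\
 \wB_3&=\Psibar\,\gamma^{\mu_1}\gamma_5D^{\mu_2}\cdots D^{\mu_L}\Psi, &
 \wB_4&=\Psibar\,\gamma_5D^{\mu_1}\cdots D^{\mu_L}\Psi,
\end{align}
and the differential operator ${\sf P}_L$ is $\Box^L$ times the projector onto symmetric traceless transverse tensors. For $L=0$, $\wB_2$ and $\wB_3$ are absent. The C-parity is $(-1)^L$ for $i=1,2,4$ and $(-1)^{L+1}$ for $i=3$.

The kernels of the $\wE_i$ form a basis at each $Q^2>0$. To see this, go to the frame $P=(E,{\bf 0})$, $q=(0,{\bf q})$. A covariant kernel is invariant under rotations around ${\bf q}$. The tensor contains each helicity from $-L$ to $L$ once, while the spin matrices have helicities $0,0,+1,-1$. The invariant space thus has dimension 4, or 2 if $L=0$. Next, contract all indices with a null vector $n=(1,{\bf e})$, ${\bf e}\perp{\bf q}$. Up to non-zero factors, the four kernels become
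\begin{equation*}
 \bar u'u=2E,\qquad \bar u'\slashed n u=2m-i\,{\bf e}\cdot(\sigv\times{\bf q}),\qquad
 \bar u'\slashed n\gamma_5u=-2E\,\sigv\cdot{\bf e},\qquad \bar u'\gamma_5u=-\sigv\cdot{\bf q},
\end{equation*}
which are linearly independent.

The coefficients of $\wO_L$ in this basis are rational functions of $Q^2$. Indeed, the hermitian form $\tr[K^{\mu_1\ldots\mu_L}K'^{\,\dagger}_{\mu_1\ldots\mu_L}]$ is non-degenerate and invariant under the compact group of rotations around ${\bf q}$, so it stays non-degenerate on the invariant subspace. On two covariant bilinears it is a Lorentz invariant polynomial in $p$ and $p'$, hence a polynomial in $Q^2$, and Cramer's rule applies. Clearing the denominators, we obtain the operator identity
\begin{equation}\label{normal}
 f_0(\Box)\,\wO_L=\sum_{i=1}^4f_i(\Box)\,\wE_i ,
\end{equation}
where the $f_i$ are polynomials, $f_0\neq0$, and $f_2=f_3=0$ if $L=0$. Since $\wO_L$ is not of pseudoscalar type, {\em $f_1,f_2,f_3$ are not all zero}. If $\wO$ is C-even, only the C-even $\wE_i$ occur.

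\section{Thermodynamical equilibrium in a rotating cylinder}
\label{cylinder}

We now turn to the system of ref.~\cite{bt}, an infinitely long cylinder of radius $R$ in the state
\begin{equation}\label{rho}
 \widehat\rho=\frac1Z\exp\left[-(\widehat H-\omega\widehat J_z-\mu\widehat Q)/T\right],\qquad T>0,\quad 0<|\omega|R<1 .
\end{equation}
The field obeys the MIT bag condition $-i\,\hat{\bf r}\cdot\boldsymbol\gamma\,\Psi=\Psi$ at $r=R$; this sign yields the transverse spectrum used in ref.~\cite{bt}. The parameters $T,\mu,\omega,R$ are fixed throughout this section, and $U$ is any non-empty open region inside the cylinder. Our aim is the following statement.
\begin{quote}
{\bf (I)} {\em Let $\wO$ be a covariant local bilinear of any rank, assumed to be C-even if $\mu=0$. Its mean value in the state (\ref{rho}) vanishes on $U$ if and only if $\wO$ is of pseudoscalar type.}
\end{quote}
The proviso is needed because every C-odd operator has zero mean value at $\mu=0$.

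\subsection{Modes and mean values}

The modes of the cylinder are known \cite{bezerra,aw}. It is convenient to write them as boosts of the modes with $p_z=0$, which is possible because the boundary condition is invariant under boosts along the axis. Let $k>0$ be the transverse momentum, $m_T=\sqrt{m^2+k^2}$, and let $\chi_\xi$ be the standard eigenvectors of $\sigma_3$ with eigenvalues $\xi=\pm1$. For integer $\ell$, the spinor
\begin{equation}\label{mode}
 \psi_0=\e^{-im_Tt}\begin{pmatrix}\sqrt{m_T+m}\;J_\ell(kr)\,\e^{i\xi\ell\varphi}\,\chi_\xi\\[3pt]
 i\sqrt{m_T-m}\;J_{\ell+1}(kr)\,\e^{i\xi(\ell+1)\varphi}\,\chi_{-\xi}\end{pmatrix}
\end{equation}
solves the Dirac equation and has angular momentum $M=\xi j$, where $j\equiv\ell+1/2$ can have either sign. For both values of $\xi$ the boundary condition is
\begin{equation}\label{quant}
 J_\ell(kR)=a_k\,J_{\ell+1}(kR),\qquad a_k=\frac{k}{m_T+m}.
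\end{equation}
At fixed $M$, the choices $\xi=\pm1$ give $J_{M-1/2}/J_{M+1/2}=a_k$ and $-1/a_k$, which are the two branches of the complete spectrum \cite{bezerra,aw}. A boost of rapidity $\eta$ turns $\psi_0$ into the mode $\psi$ with $\varepsilon=m_T\cosh\eta$ and $p_z=m_T\sinh\eta$. The antiparticle modes follow by charge conjugation.

We call {\em level} a value of $k$ which solves (\ref{quant}) for at least one $\ell$. Accidental degeneracies are allowed, so a level may contain several values of $\ell$. We will use the following facts, proved in Appendix A:
\begin{itemize}
\item[(a)] $|j|+1/2<kR$;
\item[(b)] $j$ and $-j$ never belong to the same level;
\item[(c)] there are infinitely many levels, and the number of pairs $(\ell,k)$ with $k\le k_{\rm max}$ is $O(k_{\rm max}^2)$;
\item[(d)] the norm ${\cal N}_{\ell k}=\int_0^R\di r\,r\,\psi_0^\dagger\psi_0$ satisfies $1/{\cal N}_{\ell k}\le{\rm const}\times m_T$.
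\end{itemize}

Let $O[\psi]$ be the value of the bilinear on the c-number solution $\psi$, and $n_F(x)=1/(\e^{x/T}+1)$. The integral of $\psi^\dagger\psi$ over a cross section is $2\pi{\cal N}_{\ell k}\cosh\eta$, and $\di p_z=m_T\cosh\eta\,\di\eta$. Therefore
\begin{equation}\label{meanv}
 \mean{\wO}=\sum_{\ell,k,\xi}\frac{m_T}{4\pi^2{\cal N}_{\ell k}}\int_{-\infty}^{\infty}\di\eta\,
 \Big\{n_F(\varepsilon-\xi j\omega-\mu)\,O[\psi]+n_F(\varepsilon-\xi j\omega+\mu)\,O^c[\psi]\Big\}.
\end{equation}
By (a), $\varepsilon\pm j\omega\ge(1-|\omega|R)\,\varepsilon>0$. Together with (c) and (d), this makes the series and all its derivatives uniformly convergent.

The upper and lower components of (\ref{mode}) are proportional to two orthogonal constant spinors, and this remains true after any number of derivatives. Since $\gamma^0\gamma_5$ is block off-diagonal, $(\partial\cdots\partial\,\overline\psi_0)\gamma_5(\partial\cdots\partial\,\psi_0)=0$. The same holds after a boost. Charge conjugation preserves the pseudoscalar type, so every bilinear of this type has zero mean value. This is the ``if'' part of (I). It extends the known vanishing of the pseudoscalar condensate under rotation (see e.g.\ ref.~\cite{pa}).

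For the converse we need the light-cone components $V^\pm=V^0\pm V^3$ of the other bilinears. Define
\begin{align}\label{sv}
 s_{\ell k}(r)&=(m_T+m)J_\ell^2(kr)-(m_T-m)J_{\ell+1}^2(kr),\nonumber\\
 v_{\ell k}(r)&=(m_T+m)J_\ell^2(kr)+(m_T-m)J_{\ell+1}^2(kr).
\end{align}
For $\psi_0$, the $(0,3)$ components of the vector current are $(v_{\ell k},0)$ and those of the axial current are $(0,\xi s_{\ell k})$. After the boost,
\begin{equation*}
 \overline\psi\psi=s_{\ell k},\qquad\overline\psi\gamma^\pm\psi=\e^{\pm\eta}v_{\ell k},\qquad
 \overline\psi\gamma^\pm\gamma_5\psi=\pm\xi\,\e^{\pm\eta}s_{\ell k},\qquad D^\pm\to m_T\e^{\pm\eta}.
\end{equation*}
Denote by $\wB_i^\pm$ the component of (\ref{basis}) with all indices equal to $+$, or all equal to $-$. From eq.~(\ref{meanv}),
\begin{equation}\label{bmean}
 \mean{\wB_1^\pm}=\sum_{\ell,k}W_{\ell k}\,m_T\,s_{\ell k},\qquad
 \mean{\wB_2^\pm}=\sum_{\ell,k}W_{\ell k}\,v_{\ell k},\qquad
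 \mean{\wB_3^\pm}=\pm\sum_{\ell,k}W'_{\ell k}\,s_{\ell k}.
\end{equation}
With $c=(-1)^L$ and $F_c(x)=n_F(x-\mu)+c\,n_F(x+\mu)$, the weights are
\begin{align}\label{weights}
 W_{\ell k}&=\frac{m_T^L}{4\pi^2{\cal N}_{\ell k}}\int\di\eta\,\cosh(L\eta)\left[F_c(\varepsilon-j\omega)+F_c(\varepsilon+j\omega)\right],\nonumber\\
 W'_{\ell k}&=\frac{m_T^L}{4\pi^2{\cal N}_{\ell k}}\int\di\eta\,\cosh(L\eta)\left[F_{-c}(\varepsilon-j\omega)-F_{-c}(\varepsilon+j\omega)\right].
\end{align}
The function $F_+$ is positive and strictly decreasing, while
\begin{equation*}
 F_-(x)=\frac{\sinh(\mu/T)}{\cosh(x/T)+\cosh(\mu/T)}
\end{equation*}
has constant sign and is strictly monotonic for $x>0$ when $\mu\ne0$. Since $j\omega\neq0$, {\em all the weights are different from zero}, except those of the C-odd operators at $\mu=0$.

\subsection{Proving the criterion}

Suppose that $\mean{\wO}=0$ on $U$ and that $\wO$ is not of pseudoscalar type. Then the right hand side of eq.~(\ref{normal}) has zero mean value on $U$, with $f_1,f_2,f_3$ not all zero. We will derive a contradiction.

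The light-cone components are contractions with two null vectors $n_\pm$. The mean values do not depend on $t$ and $z$, so they are annihilated by $n_\pm\cdot\partial$. The trace and longitudinal terms of ${\sf P}_L$ therefore drop out, and $\mean{\wE_i^\pm}=\Box^L\mean{\wB_i^\pm}$. We absorb $\Box^L$ into the $f_i$, and take the sum and the difference of the two components. This gives, on an interval of $r$,
\begin{equation}\label{two}
 \sum_{\ell,k}W_{\ell k}\left[m_Tf_1(\Box)\,s_{\ell k}+f_2(\Box)\,v_{\ell k}\right]=0,\qquad
 \sum_{\ell,k}W'_{\ell k}\,f_3(\Box)\,s_{\ell k}=0 .
\end{equation}

As the state is fixed, we cannot isolate a mode by varying $T$ or $\omega$. We use instead the dependence on $r$. The addition theorem $J_0(2kr\sin\frac\delta2)=\sum_nJ_n^2(kr)\e^{in\delta}$, with the substitution $Q=2k\sin\frac\delta2$, gives
\begin{equation}\label{neumann}
 J_n^2(kr)=\frac2\pi\int_0^{2k}\di Q\;J_0(Qr)\,\frac{C_{|n|}(1-Q^2/2k^2)}{\sqrt{4k^2-Q^2}},
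\end{equation}
where $C_n(\cos\delta)=\cos n\delta$ is the Chebyshev polynomial of degree $n$. In this representation $\Box$ is multiplication by $y=Q^2$, and $s_{\ell k}$ and $v_{\ell k}$ correspond to the polynomials
\begin{align}\label{svt}
 \tilde s_{\ell k}(y)&=(m_T+m)\,C_{|\ell|}(1-y/2k^2)-(m_T-m)\,C_{|\ell+1|}(1-y/2k^2),\nonumber\\
 \tilde v_{\ell k}(y)&=(m_T+m)\,C_{|\ell|}(1-y/2k^2)+(m_T-m)\,C_{|\ell+1|}(1-y/2k^2).
\end{align}
Each level produces a square root singularity at its own value $Q=2k$, which the other levels cannot cancel. This is proved in Appendix B, with the result that eqs.~(\ref{two}) hold {\em level by level}, as identities between polynomials:
\begin{equation}\label{level}
 m_Tf_1\sum_\ell W_{\ell k}\tilde s_{\ell k}+f_2\sum_\ell W_{\ell k}\tilde v_{\ell k}=0,\qquad
 f_3\sum_\ell W'_{\ell k}\tilde s_{\ell k}=0 .
\end{equation}
The sums run over the finitely many $\ell$ belonging to the level $k$.

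Both $\tilde s_{\ell k}$ and $\tilde v_{\ell k}$ have degree $|j|+1/2$. Their leading term comes from $C_{|\ell+1|}$ if $j>0$ and from $C_{|\ell|}$ if $j<0$, so the ratio of their leading coefficients is $-{\rm sgn}\,j$. By (b), each level contains exactly one value $j_k$ of largest modulus. Because the weights do not vanish, each of the three sums in (\ref{level}) is a non-zero polynomial, whose leading term comes from $j_k$ alone.

The second identity then gives $f_3=0$. The first shows that $f_1$ and $f_2$ are either both zero or both non-zero, and in the latter case
\begin{equation}\label{limit}
 \lim_{y\to\infty}\frac{f_2(y)}{f_1(y)}={\rm sgn}(j_k)\,\sqrt{m^2+k^2}.
\end{equation}
The left hand side does not depend on $k$, so this cannot hold for two different levels. Hence $f_1=f_2=f_3=0$. If $\mu=0$, one of the identities (\ref{level}) is empty, but the polynomials appearing in it multiply C-odd operators and were zero from the start. In all cases we have reached a contradiction, and (I) is proved.

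\subsection{The equivalent couples}

Let two couples be related by a covariant local bilinear $\wPhi$, which we assume to be C-even if $\mu=0$. If they are equivalent on $U$, then $\Box\wPhi$ is of pseudoscalar type by (\ref{necsuf}) and (I), and so is $\wPhi$. Conversely, a superpotential of pseudoscalar type has zero mean value everywhere. Using Sect.~\ref{lowrank}, we obtain:
\begin{quote}
{\bf (II)} {\em The two couples are equivalent on $U$ in the state (\ref{rho}) if and only if $\wPhi$ is of pseudoscalar type. If $\wPhi$ respects P and C, they are equivalent if and only if $\wPhi$ has the form (\ref{dark}), and then $\wT'=\wT$ as operators.}
\end{quote}
The condition does not involve the parameters of the state. Two couples respecting P and C which are equivalent in a small region of one rotating state are thus equivalent everywhere, in all of them.

Statement (I) can also be applied directly to $\wT'-\wT$, however the two tensors are related. Two covariant local bilinear stress-energy tensors respecting P and C, with the same mean value on $U$, are the same operator.

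The case studied in ref.~\cite{bt} is $\wPhi=\wS_{\rm can}$, the canonical spin tensor. Its kernel does not vanish at $q=0$, whereas $K_5$ does, so it is not of pseudoscalar type. The canonical and Belinfante couples are therefore inequivalent in every open region of every state (\ref{rho}).

\section{Thermodynamical equilibrium with rotation and acceleration}
\label{general}

Two questions remain. The proof above uses the discrete spectrum of the cylinder, so some of the differences might conceivably be due to the wall. Moreover, the transformations (\ref{dark}) have escaped detection. To address both, we consider the general global equilibrium of the unbounded system,
\begin{equation}\label{rhogen}
 \widehat\rho=\frac1Z\exp\left[-b\cdot\widehat P+\tfrac12\varpi_{\mu\nu}\widehat J^{\mu\nu}+\zeta\widehat Q\right].
\end{equation}
We take the observation point as the origin. Then $b$ is the four-temperature at that point and ranges over all future timelike vectors. As usual \cite{bgb,pbb}, the mean values are understood as power series in the thermal vorticity $\varpi$. It will be enough to consider $|\zeta|<m\sqrt{b^2}$.

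We say that $\varpi$ is {\em purely rotational} if in some frame its only non-zero components are $\varpi_{12}=-\varpi_{21}$. In that frame $b^1$ and $b^2$ can be removed by a translation and $b^3$ by a boost. These states are therefore the rigidly rotating ones, observed from any inertial frame at any point inside the light cylinder. We will prove the following.
\begin{quote}
{\bf (III)} {\em Let $\wO$ be a local bilinear with at most $N$ derivatives, not necessarily covariant.

(i) If $\wO$ is of pseudoscalar type, its mean value vanishes to all orders for purely rotational $\varpi$. Conversely, if the mean value vanishes through order $2N+1$ for all $b$, $\zeta$ and purely rotational $\varpi$, then $\wO$ is of pseudoscalar type.

(ii) If the mean value vanishes to all orders for all $b$, $\zeta$ and $\varpi$, then $\wO=0$.}
\end{quote}

\subsection{Mean values}

Our starting point is the Wigner function found by Palermo, Buzzegoli and Becattini (Sect.~4 of ref.~\cite{pbb}). Set $\varpi=-i\phi$, let $\Lambda$ be the Lorentz transformation with parameters $\phi$, and let $S(\Lambda)$ be its spinor representative. Restoring the fugacity $\e^{\pm n\zeta}$ in the $n$-th term of the Fermi-Dirac series, their result reads
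\begin{align}\label{series}
 \mean{\wO(0)}&=\sum_{n=1}^\infty(-1)^{n+1}\left[\e^{n\zeta}I_n(\wO)+\e^{-n\zeta}I_n(\wO^c)\right],\nonumber\\
 I_n(\wO)&=\frac1{(2\pi)^3}\int\frac{\di^3p}{2\varepsilon}\,
 \exp\Big[-\tilde b\cdot\sum_{l=1}^n\Lambda^lp\Big]\,{\cal F}(\Lambda^n,p),
\end{align}
where $\tilde b=\sum_{l\geq0}\phi^l\,b/(l+1)!$ and
\begin{equation}\label{calf}
 {\cal F}(\Lambda,p)=\tr\left[\Gamma(p,\Lambda p)\,S(\Lambda)(\slashed p+m)\right]=\tr\left[K(p,\Lambda p)\,{\sf W}(\Lambda,p)\right].
\end{equation}
Here ${\sf W}\in{\rm SU}(2)$ is the Wigner rotation, defined by $S(\Lambda)u(p)=u(\Lambda p){\sf W}$. The expansion in $\varpi$ is obtained by expanding the integrands in $\phi$.

Fix $\phi$ and replace it by $\theta\phi$. Suppose that the mean value vanishes through order $\theta^d$ for all $b$ and $\zeta$. Each Taylor coefficient of $I_n$ is bounded by a power of $n$ times $\exp(-nm\sqrt{b^2})$. At each order, (\ref{series}) is thus a convergent Laurent series in $\e^\zeta$, and $I_1(\wO)$ must vanish separately through order $\theta^d$.

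Let $\theta^{d'}{\cal F}_{d'}(p)$ be the first non-zero Taylor term of ${\cal F}$, if there is one. The coefficient of $\theta^{d'}$ in $I_1$ is proportional to $\int\di^3p\;\e^{-b\cdot p}{\cal F}_{d'}(p)/\varepsilon$. By the uniqueness of the Laplace transform, this is non-zero for some $b$. Hence $d'>d$, that is, ${\cal F}$ itself vanishes through order $\theta^d$ for every $p$.

\subsection{Pure rotation}

If $\Gamma=\kappa\gamma_5$, eq.~(\ref{calf}) gives
\begin{equation}\label{f5}
 {\cal F}(\Lambda,p)=m\,\kappa(p,\Lambda p)\,\tr[\gamma_5S(\Lambda)].
\end{equation}
The trace vanishes when $\Lambda$ is a rotation in some frame, which proves the first half of (i).

For the converse, let $\Lambda_\theta$ be a rotation by an angle $\theta$ in some frame. As $\Gamma$ has degree at most $N$, the function ${\cal F}(\Lambda_\theta,p)$ is a linear combination of the $2N+2$ exponentials $\e^{i\nu\theta}$ with half-integer $|\nu|\leq N+1/2$. If it vanishes through order $2N+1$, it vanishes identically, by the Vandermonde determinant. Thus ${\cal F}(\Lambda,p)=0$ for every $\Lambda$ conjugate to a rotation.

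Now fix $p'\neq p$. In the rest frame of $p$, let $p'$ have rapidity $\eta>0$ and direction ${\bf e}$. The matrices of ${\rm SL}(2,\mathbb C)$ taking $p$ to $p'$ are $A=\exp(\eta\,\sigv\cdot{\bf e}/2)\,{\sf W}$, where ${\sf W}=w_0+i{\bf w}\cdot\sigv$ is the Wigner rotation and $w_0^2+{\bf w}^2=1$. Their trace is
\begin{equation*}
 \tr A=2w_0\cosh\frac\eta2+2i\,{\bf w}\cdot{\bf e}\,\sinh\frac\eta2 .
\end{equation*}
A matrix with real trace between $-2$ and $2$ is conjugate to a rotation. Hence $\tr[K(p,p'){\sf W}]=0$ whenever ${\bf w}\perp{\bf e}$ and $|w_0|<1/\cosh(\eta/2)$. These ${\sf W}$ span the space generated by the identity and the two Pauli matrices orthogonal to ${\bf e}$. It follows that $K(p,p')$ is proportional to $\sigv\cdot{\bf e}$, and in this frame $K_5(p,p')=2m\sinh(\eta/2)\,\sigv\cdot{\bf e}$. So $\wO$ is of pseudoscalar type, and (i) is proved. The classification (II) is therefore not an effect of the wall.

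\subsection{Rotation and acceleration}

Under the hypothesis of (ii), ${\cal F}(\Lambda,p)$ vanishes for all $\Lambda$ close to the identity, and by analyticity for all $\Lambda$. At fixed $p$ and $p'=\Lambda p$, the Wigner rotation now ranges over the whole of SU(2), which spans the $2\times2$ matrices. Then $K=0$ by eq.~(\ref{calf}), and (ii) is proved.

We apply this to $\Box\wPhi$, whose kernel is $Q^2$ times that of $\wPhi$, and use eq.~(\ref{necsuf}):
\begin{quote}
{\bf (IV)} {\em Two couples related by a local bilinear superpotential are equivalent to all orders in all the states (\ref{rhogen}) if and only if $\wPhi=0$.}
\end{quote}

Eq.~(\ref{f5}) shows how the transformations (\ref{dark}) are detected. For a rotation by $\theta$ combined with a boost of rapidity $\eta$ along the same axis, $|\tr[\gamma_5S(\Lambda)]|=4|\sin(\theta/2)\sinh(\eta/2)|$. The trace thus begins at second order, with a non-zero multiple of $\epsilon^{\mu\nu\rho\sigma}\varpi_{\mu\nu}\varpi_{\rho\sigma}$, which is proportional to the scalar product of acceleration and vorticity.\footnote{An analogous force-vorticity term in the pseudoscalar condensate was found in ref.~\cite{fang}.} The factor $\kappa$ of (\ref{dark}) contains one power of $q=p-\Lambda p$. For constant $h_1,h_2$, not both zero, the mean value of (\ref{dark}) therefore first appears at third order in $\varpi$, beyond the reach of second order calculations.

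More generally, no fixed order is sufficient for all superpotentials. Replacing $\wPhi$ by $\Box^n\wPhi$ multiplies ${\cal F}$ by $[-(p-\Lambda p)^2]^n$, so the mean value vanishes through order $2n-1$ although the operator does not.

\section{Conclusions and outlook}
\label{concl}

We have found all the thermodynamically equivalent couples of the free massive Dirac field that are related by local covariant bilinear superpotentials. With P and C respected, a single rotating equilibrium state distinguishes any two couples, unless they differ by one of the transformations (\ref{dark}). These leave the stress-energy operator unchanged, and they are revealed by an acceleration along the vorticity. The inequivalence found in ref.~\cite{bt} for one pair of couples thus extends to every pair in this class.

It follows that mean densities can identify the quantum tensors, and not merely rule out a given candidate. If the number of derivatives is bounded, the candidates form a finite-dimensional space. Finitely many values of the mean tensors in one rotating state then fix the couple, up to (\ref{dark}). Likewise, an improvement prescribed as a c-number function on the equilibrium states, as in ref.~\cite{aj}, can come from at most one local bilinear superpotential once it is given to all orders.

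These results do not say which couple is preferred. In ref.~\cite{bt} it was proposed to favour the couple which gives a coaxial sub-cylinder the larger angular momentum, and hence the larger thermodynamic potential. This comparison cannot be turned into a maximum principle. The superpotentials $\lambda\wS_{\rm can}$ are admissible for all real $\lambda$. By the formulae of ref.~\cite{bt}, they change the angular momentum per unit length within a radius $r$ by $-\lambda\pi r^2\mean{\wS_{\rm can}^{0,12}}$. This component determines the whole mean spin tensor \cite{bt}, so by (I) it does not vanish on any interval. For a dense set of radii the quantity to be maximized is therefore unbounded in $\lambda$.

Our proofs require a free field, a non-zero mass, and operators bilinear in the field with finitely many derivatives. Statements (I) and (II) are exact, but give no lower bound on the size of the differences. Statements (III) and (IV) concern the coefficients of the expansion in thermal vorticity. The extension to interacting theories, and to superpotentials of higher degree in the field, remains open.

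\appendix

\section*{APPENDIX A - The transverse spectrum}

We prove the properties (a)--(d); bounds of the type (a) are also discussed in ref.~\cite{aw}. The facts on Bessel functions used here can be found in ref.~\cite{watson}. Set $n=|j|-1/2\geq0$ and $x=kR$. Since $J_{-n}=(-1)^nJ_n$, and $J_n$ and $J_{n+1}$ have no common positive zero, eq.~(\ref{quant}) is equivalent to
\begin{equation}\label{ratio}
 \frac{J_{n+1}(x)}{J_n(x)}=\begin{cases}1/a_k& j>0,\\ -a_k& j<0,\end{cases}
\end{equation}
where $a_k$ increases with $k$ and $0<a_k<1$. The two right hand sides have opposite signs, which proves (b).

For $0<x\le n+1$, both $J_{n+1}$ and $J'_{n+1}$ are positive. Hence
\begin{equation*}
 J_n=J'_{n+1}+\frac{n+1}{x}J_{n+1}>J_{n+1}>0 .
\end{equation*}
The ratio then lies between 0 and 1, and (\ref{ratio}) has no solution. This proves (a).

Let $x_{n,i}$ be the positive zeros of $J_n$. The expansion $J_{n+1}/J_n=\sum_i2x/(x_{n,i}^2-x^2)$ shows that the ratio increases from $-\infty$ to $+\infty$ between consecutive zeros, and increases before the first one. Both right hand sides of (\ref{ratio}) decrease. There is thus exactly one solution between consecutive zeros, and at most one before the first. Since $x_{n,i}\geq x_{0,i}>(i-1/4)\pi$ and $n<kR$, we obtain (c).

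Finally, $\psi_0^\dagger\psi_0\ge(m_T-m)J_{n+1}^2(kr)$ and $kR>n+1$. Lommel's integral gives
\begin{equation*}
 {\cal N}_{\ell k}\geq\frac1{m_T+m}\int_0^{n+1}\di x\;x\,J_{n+1}^2(x)=\frac{\left[(n+1)J'_{n+1}(n+1)\right]^2}{2(m_T+m)} .
\end{equation*}
The numbers $J'_\nu(\nu)$ are positive and behave as ${\rm const}\times\nu^{-2/3}$ for large $\nu$. The numerator is therefore bounded below by a positive constant, which proves (d).

\section*{APPENDIX B - Separation of the levels}

We show that eqs.~(\ref{two}) imply eqs.~(\ref{level}). Consider either of the two equations, and let $\Pi_k(y)$ be the polynomial on the left hand side of its counterpart in (\ref{level}).

Put $\tau=(1-|\omega|R)/T>0$. By (a), $|F_\pm(\varepsilon\pm j\omega)|\le{\rm const}\times\e^{-\tau\varepsilon}$ for all choices of the signs. Hence the integrals in (\ref{weights}) are bounded by a constant times $\e^{-\tau k}$. Markov's inequality bounds the $d$-th derivative of $C_n$ on $[-1,1]$ by $n^{2d}$. Using (a) and (d), for each $d\geq0$ there are constants $A_d,\alpha_d$ such that
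\begin{equation}\label{bound}
 \left|\frac{\di^d\Pi_k}{\di y^d}\right|\le A_d\,k^{\alpha_d}\,\e^{-\tau k}\qquad\mbox{for }0\le y\le4k^2 .
\end{equation}
By eq.~(\ref{neumann}), the equation under consideration reads
\begin{equation}\label{hankel}
 \int_0^\infty\di Q\;J_0(Qr)\,G(Q)=0,\qquad G(Q)=\sum_{k>Q/2}\frac{\Pi_k(Q^2)}{\sqrt{4k^2-Q^2}},
\end{equation}
for $r$ in an interval. The exchange of sum and integral is justified by (\ref{bound}) and (c), which give
\begin{equation*}
 \int_0^\infty\di Q\;\e^{\tau Q/4}\,|G(Q)|\le\frac\pi2\sum_kA_0\,k^{\alpha_0}\e^{-\tau k/2}<\infty .
\end{equation*}
Since $|J_0(Qr)|\le\e^{Q|{\rm Im}\,r|}$, the integral in (\ref{hankel}) is analytic in the strip $|{\rm Im}\,r|<\tau/4$. It therefore vanishes for all real $r$, including $r>R$. Up to a constant, it is the two-dimensional Fourier transform of the integrable radial function $G(Q)/Q$. Hence $G=0$ almost everywhere, and by continuity at all $Q>0$ other than the points $2k$.

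Fix a level $k_0$, and an interval around $2k_0$ whose closure contains no other point $2k$. Let $G_>$ be the part of $G$ coming from the levels $k>k_0$. By (\ref{bound}) and (c), $G_>$ is infinitely differentiable on this interval. To the right of $2k_0$ we have $G_>=G=0$, so all the derivatives of $G_>$ vanish at $2k_0$. To the left of $2k_0$,
\begin{equation*}
 \Pi_{k_0}(Q^2)=-\sqrt{4k_0^2-Q^2}\;G_>(Q).
\end{equation*}
The polynomial $\Pi_{k_0}(y)$ thus tends to zero faster than any power of $4k_0^2-y$, and must vanish identically. This is eq.~(\ref{level}).

\begin{thebibliography}{99}

\bibitem{hehl} F.~W.~Hehl, Rep. Math. Phys. {\bf 9}, 55 (1976).

\bibitem{sw} E.~Speranza and N.~Weickgenannt, Eur. Phys. J. A {\bf 57}, 155 (2021), arXiv:2007.00138.

\bibitem{bt} F.~Becattini and L.~Tinti, Phys. Rev. D {\bf 84}, 025013 (2011), arXiv:1101.5251.

\bibitem{aw} V.~E.~Ambru\c{s} and E.~Winstanley, Phys. Rev. D {\bf 93}, 104014 (2016), arXiv:1512.05239.

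\bibitem{bgb} M.~Buzzegoli, E.~Grossi and F.~Becattini, JHEP {\bf 10}, 091 (2017); Erratum, JHEP {\bf 07}, 119 (2018), arXiv:1704.02808.

\bibitem{pbb} A.~Palermo, M.~Buzzegoli and F.~Becattini, JHEP {\bf 10}, 077 (2021), arXiv:2106.08340.

\bibitem{daher} A.~Daher, D.~Wagner, M.~Shokri and D.~H.~Rischke, arXiv:2609.31819.

\bibitem{aj} J.~Armas and A.~Jain, arXiv:2601.14421.

\bibitem{bfs} F.~Becattini, W.~Florkowski and E.~Speranza, Phys. Lett. B {\bf 789}, 419 (2019), arXiv:1807.10994.

\bibitem{buzz} M.~Buzzegoli, Phys. Rev. C {\bf 105}, 044907 (2022), arXiv:2109.12084.

\bibitem{bh} F.~Becattini and C.~Hoyos, arXiv:2507.09249.

\bibitem{tian} J.~Tian, arXiv:2606.01429.

\bibitem{hartshorne} R.~Hartshorne, {\em Algebraic Geometry} (Springer, New York, 1977), Proposition II.6.3A.

\bibitem{weyl} H.~Weyl, {\em The Classical Groups} (Princeton University Press, 1946), Chapter II.

\bibitem{ji} X.~Ji and R.~F.~Lebed, Phys. Rev. D {\bf 63}, 076005 (2001).

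\bibitem{cotogno} S.~Cotogno, C.~Lorc\'e, P.~Lowdon and M.~Morales, Phys. Rev. D {\bf 101}, 056016 (2020), arXiv:1912.08749.

\bibitem{bezerra} E.~R.~Bezerra de Mello, V.~B.~Bezerra, A.~A.~Saharian and A.~S.~Tarloyan, Phys. Rev. D {\bf 78}, 105007 (2008).

\bibitem{pa} T.~P\u{a}tuleanu and V.~E.~Ambru\c{s}, arXiv:2609.34858.

\bibitem{fang} R.-H.~Fang, J.-Y.~Pang, Q.~Wang and X.-N.~Wang, Phys. Rev. D {\bf 95}, 014032 (2017), arXiv:1611.04670.

\bibitem{watson} G.~N.~Watson, {\em A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Chapters V, VIII and XV.

\end{thebibliography}

\end{document}
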